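\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Cov}{\mathcal{U}}
\newcommand{\Gcl}{G_{\!cl}}
\newcommand{\Pcl}{P_{\!cl}}
\newcommand{\e}{\epsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ext}{\operatorname{ext}}
\newcommand{\itm}[1]{\textup{(}\textit{#1}\/\textup{)}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}

\begin{document}
\title[CLASSICAL POINTS OF QUANTUM BUNDLES]
{RECONSTRUCTION OF QUANTUM PRINCIPAL BUNDLES FROM CLASSICAL POINTS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of \DJ ur\dj evi\'c's correspondence between quantum
principal $G$-bundles over a compact manifold and ordinary principal bundles
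whose structure group is the classical part of $G$. The classical bundle is
defined as a space of characters, and the quantum bundle is recovered from it
by a Gelfand transform with values in the Hopf algebra of $G$. No cocycles are
needed and no algebras are glued. The correspondence is obtained as an
equivalence of categories, and its cocycle form is deduced afterwards.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A recurring question in noncommutative geometry is how much of a quantum space
can be seen from its points, that is, from the characters of its algebra.
Usually very little can. Locally trivial principal bundles with a quantum
structure group and a classical base are an exception, since their points
determine them completely.

Let $G$ be a compact matrix quantum group, $\Gcl$ the group of its points, and
$M$ a compact smooth manifold. \DJ ur\dj evi\'c proved in
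\cite[Section~2]{D1} that quantum principal $G$-bundles over $M$ correspond
naturally to ordinary principal $\Gcl$-bundles over $M$. In
\cite[Section~V]{D2} he singles this out as the main structural result of
\cite{D1}. Our aim is a simpler proof of it. The differential calculus
developed in the later sections of \cite{D1} will not be discussed.

The original proof passes through cocycles. Local trivializations are inverted
on ideals of compactly supported elements. The inverses give transition maps
between algebras, which are extended beyond compact supports and identified
with a classical cocycle. A new algebra is then glued from the cocycle and
compared with the given one. All of this refers to a chosen system of
trivializations. The intrinsic form of the correspondence, with characters in
one direction and equivariant functions in the other, is stated at the end of
\cite[Section~2]{D1} without a detailed proof.

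Budzy\'nski and Kondracki \cite{BK} proved a $C^*$-algebraic counterpart which
allows quantum base spaces. They also use cocycles and gluing, together with a
description of invariant ideals obtained from the decomposition into
irreducible representations. The reconstruction by equivariant functions is
left there as an exercise. A sheaf-theoretic treatment of quantum cocycles was
given by Pflaum \cite{Pf}. For the general theory of reductions and
prolongations of Hopf--Galois extensions we refer to \cite{HRZ}.

We shall prove the intrinsic form directly. Let $\B$ be the algebra of the
bundle and $F$ the dualized action of $G$. To $b\in\B$ we attach the function
$$\widehat b(p)=(p\otimes\id)F(b)$$
on the set of characters $p$ of $\B$. Although characters annihilate all
commutators, this transform loses no information, because every local
trivialization is its restriction to a local section. The one essential step
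is to show that a character lying over $x\in M$ factors through the value at
$x$ of \emph{any} trivialization around $x$, and a cutoff function does this.
No transition map between algebras is formed, and neither the Haar measure nor
Hopf--Galois theory enters. We do not even need to know beforehand that $F$ is
multiplicative or coassociative. Since the constructions involve no choices,
their naturality is immediate.

The two constructions themselves are those of \cite{D1}. The formula
$(s\otimes\id)F$ for the trivialization defined by a section $s$ occurs in
\cite[Theorem~2 and Proposition~5]{BK}, and our transform is that formula
applied to all points at once. What is offered here is the direct argument
that the constructions are mutually inverse.

The proof occupies Sections~2 and~3. In Section~2 the characters of $\B$ are
made into a smooth principal bundle. In Section~3 the quantum bundle is
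recovered from them, and the result is stated as Theorem~\ref{thm:main}.
Section~4 deduces the cocycle form of the correspondence and contains an
example. Two standard facts about characters are proved in the appendix.

Our notation follows \cite{D1,W2}. The Hopf $*$-algebra of polynomial functions
on $G$ is $\A$, with comultiplication $\phi(a)=a^{(1)}\otimes a^{(2)}$ and
counit $\e$. Tensor products are algebraic. For a manifold $N$ we write $S(N)$
for the smooth complex functions and $S_c(N)$ for those of compact support,
which are extended by zero when necessary. Elements of $S(N)\otimes\A$ are
viewed as smooth functions from $N$ to finite-dimensional subspaces of $\A$.

A \emph{character} is a unital $*$-homomorphism into $\mathbb C$. The
characters of $\A$ form a compact Lie group $\Gcl$, with product
$gh=(g\otimes h)\phi$ and unit $\e$ (Lemma~\ref{lem:A1}). For $g\in\Gcl$ put
$\lambda_g=(g\otimes\id)\phi$. This is a unital $*$-endomorphism of $\A$, and
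the coalgebra axioms give
\begin{equation}\label{lambda}
\lambda_\e=\id,\qquad h\circ\lambda_g=gh,\qquad
\lambda_h\lambda_g=\lambda_{gh},\qquad
\phi\lambda_g=(\lambda_g\otimes\id)\phi .
\end{equation}

\section{The Bundle of Classical Points}

We work with the objects of \cite[Definitions~2.1 and~2.2]{D1}.

\begin{defn}
Let $\B$ be a unital $*$-algebra, $i\colon S(M)\to\B$ a unital linear map, and
$F\colon\B\to\B\otimes\A$ a linear map. A \emph{local trivialization} over an
open set $U\subseteq M$ is a $*$-homomorphism $\pi_U\colon\B\to S(U)\otimes\A$
with three properties:

\smallskip
\itm{qpb1} $\pi_U(i(f))=f|_U\otimes1$ for all $f\in S(M)$;

\smallskip
\itm{qpb2} if $\chi\in S_c(U)$, $b\in\B$ and $\pi_U(i(\chi)b)=0$, then
$i(\chi)b=0$;

\smallskip
\itm{qpb3} $(\pi_U\otimes\id)F=(\id\otimes\phi)\pi_U$, and $\pi_U(\B)$ contains
$S_c(U)\otimes\A$.

\smallskip
\noindent We call $P=(\B,i,F)$ a \emph{quantum principal $G$-bundle} over $M$
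if such sets $U$ cover $M$. A \emph{morphism} $P\to P'$ is a $*$-homomorphism
$T\colon\B\to\B'$ with $Ti=i'$ and $F'T=(T\otimes\id)F$.
\end{defn}

Let $P$ be such a bundle. By \itm{qpb2}, every local trivialization satisfies
\begin{equation}\label{kill}
\pi_U(c)=0\quad\Longrightarrow\quad i(\chi)c=0\ \text{ for all }\chi\in S_c(U).
\end{equation}
Fix local trivializations over the members of a finite cover $\Cov$ of $M$,
and real functions $\chi_U\in S_c(U)$ with $\sum_{U\in\Cov}\chi_U^2=1$. Since
$c=\sum_U i(\chi_U^2)c$, implication \eqref{kill} shows that these $\pi_U$ are
jointly injective. Each $\pi_Ui$ is a $*$-homomorphism by \itm{qpb1}, and hence
so is $i$.

Let $\Pcl$ be the set of characters of $\B$. For $p\in\Pcl$ the character
$p\circ i$ of $S(M)$ is evaluation at a unique point $\tau(p)\in M$
(Lemma~\ref{lem:A2}). Every local trivialization defines a map
$$\Phi_U\colon U\times\Gcl\to\Pcl,\qquad
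\Phi_U(x,g)(b)=g\bigl(\pi_U(b)(x)\bigr),$$
and $\tau\Phi_U(x,g)=x$ by \itm{qpb1}. Evaluating the identity in \itm{qpb3} at
$x$ and applying $g\otimes\id$, we obtain the basic formula
\begin{equation}\label{key}
\bigl(\Phi_U(x,g)\otimes\id\bigr)F(b)=\lambda_g\bigl(\pi_U(b)(x)\bigr).
\end{equation}

\begin{lem}\label{lem:chart}
\itm{i} The map $\Phi_U$ is a bijection onto $\tau^{-1}(U)$.

\smallskip
\itm{ii} Let $y\mapsto(x_y,g_y)$ be any map from a manifold to $U\times\Gcl$,
and put $p_y=\Phi_U(x_y,g_y)$. This map is smooth iff $y\mapsto p_y(b)$ is
smooth for every $b\in\B$.
\end{lem}

\begin{proof}
Given $x\in U$, choose $\chi\in S_c(U)$ with $\chi(x)=1$. For each $a\in\A$
choose, by \itm{qpb3}, an element $b_a\in\B$ with $\pi_U(b_a)=\chi\otimes a$.

\itm{i} The unital $*$-homomorphism $\pi_x\colon b\mapsto\pi_U(b)(x)$ maps $\B$
onto $\A$, because $\pi_x(b_a)=a$. It is therefore enough to show that every
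$p\in\tau^{-1}(x)$ vanishes on $\ker\pi_x$, for then $p=g\circ\pi_x$ with a
unique $g\in\Gcl$.

Let $\pi_x(b)=0$. Write $\pi_U(b)=\sum_jf_j\otimes a_j$ with linearly
independent $a_j$, so that $f_j(x)=0$ for all $j$. The element
$$c=i(\chi^2)\,b-\sum_j i(\chi f_j)\,b_{a_j}$$
satisfies $p(c)=p(b)$ and $\pi_U(c)=0$. By \eqref{kill},
$p(b)=p(c)=p\bigl(i(\chi)c\bigr)=0$.

\itm{ii} If $\pi_U(b)=\sum_jf_j\otimes a_j$ then
$p_y(b)=\sum_jf_j(x_y)g_y(a_j)$, which is smooth when $(x_y,g_y)$ is. For the
converse we use
$$p_y(i(f))=f(x_y),\qquad p_y(b_a)=\chi(x_y)\,g_y(a).$$
The first equality holds for all $f\in S(M)$, so $x_y$ is smooth. By the second
and Lemma~\ref{lem:A1}, $g_y$ is smooth on the open set where
$\chi(x_y)\neq0$. As $x$ ranges over $U$, these sets cover the manifold.
\end{proof}

\begin{pro}\label{pro:Pcl}
The set $\Pcl$ is a smooth principal $\Gcl$-bundle over $M$, with projection
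$\tau$, action $ph=(p\otimes h)F$, and all the maps $\Phi_U$ as bundle charts.
A map $y\mapsto p_y$ from a manifold to $\Pcl$ is smooth iff
$y\mapsto p_y(b)$ is smooth for every $b\in\B$.
\end{pro}

\begin{proof}
Applying $h\in\Gcl$ to \eqref{key} gives $\Phi_U(x,g)h=\Phi_U(x,gh)$. For any
two local trivializations, Lemma~\ref{lem:chart}\,\itm{ii}, used first for
$\pi_V$ and then for $\pi_U$, shows that $\Phi_U^{-1}\Phi_V$ is smooth on
$(U\cap V)\times\Gcl$. Thus the bijections $\Phi_U$ form a principal bundle
atlas. Either condition in the last assertion makes $\tau(p_y)$ smooth. The
assertion can therefore be checked in charts, where it is again
Lemma~\ref{lem:chart}\,\itm{ii}.
\end{proof}

\section{Extension of the Structure Group}

We turn to the opposite construction. Let $\tau\colon Q\to M$ be a smooth
principal $\Gcl$-bundle, and consider the unital $*$-algebra
$$\B_Q=\bigl\{w\in S(Q)\otimes\A : w(qg)=\lambda_g(w(q))
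\text{ for all }q\in Q,\ g\in\Gcl\bigr\}.$$
By equivariance, the values of $w\in\B_Q$ along a section over $U$ determine
$w$ on all of $\tau^{-1}(U)$. Put
$$i_Q(f)=(f\circ\tau)\otimes1,\qquad F_Q(w)=(\id\otimes\phi)(w).$$
Write $F_Q(w)=\sum_kw_k\otimes a_k$ with $w_k\in S(Q)\otimes\A$ and linearly
independent $a_k\in\A$. The last identity of \eqref{lambda} shows that each
$w_k$ is equivariant. Hence $F_Q$ maps $\B_Q$ into $\B_Q\otimes\A$. We set
$\ext(Q)=(\B_Q,i_Q,F_Q)$.

\begin{pro}\label{pro:ext}
\itm{i} For every smooth section $s\colon U\to Q$ the map $\pi_U(w)=w\circ s$ is
a local trivialization. In particular, $\ext(Q)$ is a quantum principal
$G$-bundle.

\smallskip
\itm{ii} The map $q\mapsto e_q$, where $e_q(w)=\e(w(q))$, is an isomorphism of
$Q$ onto $\ext(Q)_{cl}$.
\end{pro}

\begin{proof}
\itm{i} Clearly $\pi_U$ is a $*$-homomorphism satisfying \itm{qpb1} and the
identity in \itm{qpb3}. Let $\chi\in S_c(U)$. If $i_Q(\chi)w$ vanishes along
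$s$ then it vanishes over $U$, and it vanishes elsewhere because $\chi$ does.
This is \itm{qpb2}. For $a\in\A$ the function
$$s(x)g\longmapsto\chi(x)\lambda_g(a)=\chi(x)\,g(a^{(1)})\,a^{(2)},$$
extended by zero, lies in $S(Q)\otimes\A$. It is equivariant by \eqref{lambda},
and $\pi_U$ sends it to $\chi\otimes a$. This completes \itm{qpb3}.

\itm{ii} We have $e_{s(x)g}(w)=\e\lambda_g\bigl(w(s(x))\bigr)
=g\bigl(\pi_U(w)(x)\bigr)$, that is, $e_{s(x)g}=\Phi_U(x,g)$. So in bundle
charts $q\mapsto e_q$ is the identity map of $U\times\Gcl$.
\end{proof}

\begin{pro}\label{pro:gelfand}
For every quantum principal $G$-bundle $P$ the transform
$$b\mapsto\widehat b,\qquad\widehat b(p)=(p\otimes\id)F(b),$$
is an isomorphism of $P$ onto $\ext(\Pcl)$.
\end{pro}

\begin{proof}
If $F(b)=\sum_kb_k\otimes a_k$ then $\widehat b(p)=\sum_kp(b_k)a_k$, so
$\widehat b\in S(\Pcl)\otimes\A$ by Proposition~\ref{pro:Pcl}. For
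$p=\Phi_U(x,g)$, formula \eqref{key} says that
$\widehat b(p)=\lambda_g(\pi_U(b)(x))$. By \eqref{lambda}, \itm{qpb1} and
\itm{qpb3}, it follows that $\widehat b(ph)=\lambda_h(\widehat b(p))$, and that
$b\mapsto\widehat b(p)$ is a $*$-homomorphism which sends $i(f)$ to $f(x)1$ and
intertwines $F$ with $\phi$. Hence the transform is a morphism
$P\to\ext(\Pcl)$.

Along the smooth section $s_U(x)=\Phi_U(x,\e)$ the same formula reads
\begin{equation}\label{section}
\widehat b\circ s_U=\pi_U(b).
\end{equation}
The maps $\pi_U$ are jointly injective, so the transform is injective.

Finally, let $w\in\B_{\Pcl}$. For $U\in\Cov$ choose, by \itm{qpb3}, an element
$b_U\in\B$ with $\pi_U(b_U)=\chi_U\cdot(w\circ s_U)$. The transform of
$i(\chi_U)b_U$ equals $(\chi_U\circ\tau)^2w$, since the two functions agree
along $s_U$ and both vanish outside $\tau^{-1}(U)$. Therefore $w$ is the
transform of $\sum_Ui(\chi_U)b_U$.
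\end{proof}

We can now state the correspondence. Morphisms of classical bundles are
understood to be smooth equivariant maps covering the identity of $M$.

\begin{thm}\label{thm:main}
Let $G$ be a compact matrix quantum group and $M$ a compact smooth manifold.
The assignments $P\mapsto\Pcl$ and $Q\mapsto\ext(Q)$ define a contravariant
equivalence between the category of quantum principal $G$-bundles over $M$ and
the category of smooth principal $\Gcl$-bundles over $M$, with natural
isomorphisms
$$P\cong\ext(\Pcl),\qquad Q\cong\ext(Q)_{cl}.$$
In particular, they are mutually inverse bijections on isomorphism classes.
\end{thm}

\begin{proof}
A morphism $T\colon P\to P'$ gives a map $T_{cl}\colon\Pcl'\to\Pcl$,
$p\mapsto p\circ T$. It preserves base points and is equivariant by the
definition of a morphism, and it is smooth by Proposition~\ref{pro:Pcl}. A
morphism $\theta\colon Q'\to Q$ gives the morphism $w\mapsto w\circ\theta$ from
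$\ext(Q)$ to $\ext(Q')$. Both rules are functorial. The isomorphisms of
Propositions~\ref{pro:gelfand} and~\ref{pro:ext} are natural because
$\widehat{Tb}(p)=\widehat b(p\circ T)$ and
$e_q(w\circ\theta)=e_{\theta(q)}(w)$.
\end{proof}

\section{Consequences \& an Example}

\subsection{The action and the gauge group}

The facts with which \cite[Section~2]{D1} begins can now be read off from the
model $\ext(Q)$. So can the description of gauge transformations given in
\cite{D1,D3}.

\begin{pro}
Let $P=(\B,i,F)$ be a quantum principal $G$-bundle.

\smallskip
\itm{i} The map $F$ is a unital $*$-homomorphism, with
$(F\otimes\id)F=(\id\otimes\phi)F$ and $(\id\otimes\e)F=\id$. The map $i$ is a
$*$-isomorphism onto $\{b:F(b)=b\otimes1\}$, and this subalgebra is central.

\smallskip
\itm{ii} The map $T\mapsto T_{cl}^{-1}$ is an isomorphism from the automorphism
group of $P$ onto the gauge group of $\Pcl$.
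\end{pro}

\begin{proof}
We may take $P=\ext(Q)$. Then $F$ inherits the stated properties from $\phi$,
and $i$ is an injective $*$-homomorphism with central, $F$-invariant values. If
$F(w)=w\otimes1$ then $\phi(w(q))=w(q)\otimes1$, and applying $\e\otimes\id$
shows that $w$ is scalar-valued. By equivariance $w$ is constant on fibers, so
$w\in i(S(M))$. Part \itm{ii} is immediate from Theorem~\ref{thm:main}.
\end{proof}

\subsection{Cocycles}

Let $\Cov$ be any finite open cover of $M$. As in \cite[Definition~2.3]{D1}, a
\emph{$G$-cocycle} assigns to each pair of intersecting sets $U,V\in\Cov$ a
unital $S(U\cap V)$-linear $*$-endomorphism $\psi_{UV}$ of
$S(U\cap V)\otimes\A$. It is required that
$$(\id\otimes\phi)\psi_{UV}=(\psi_{UV}\otimes\id)(\id\otimes\phi),$$
and that $\psi_{UV}\psi_{VW}=\psi_{UW}$ on $S_c(U\cap V\cap W)\otimes\A$. (In
\cite{D1} the maps are called non-trivial and are treated as unital.)

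\begin{pro}
\itm{i} The local trivializations of $P$ over $U$ are exactly the maps
$b\mapsto\widehat b\circ s$, where $s$ is a smooth section of $\Pcl$ over $U$.
The section is unique.

\smallskip
\itm{ii} The formula $(\psi_{UV}w)(x)=\lambda_{g_{VU}(x)}(w(x))$ is a bijection
between $G$-cocycles $(\psi_{UV})$ and smooth $\Gcl$-cocycles $(g_{UV})$.

\smallskip
\itm{iii} For local trivializations $(\pi_U)_{U\in\Cov}$ of $P$ there is a
unique $G$-cocycle such that $\pi_U(b)=\psi_{UV}\pi_V(b)$ over $U\cap V$ for
all $b\in\B$. It corresponds to the transition functions of the associated
sections of $\Pcl$. Every $G$-cocycle arises in this way from a bundle with
trivializations, which is unique up to isomorphism.
\end{pro}

\begin{proof}
\itm{i} These maps are local trivializations by Propositions~\ref{pro:ext}
and~\ref{pro:gelfand}, and there are no others by \eqref{section}. The section
is determined by $s(x)(b)=\e\bigl(\widehat b(s(x))\bigr)$.

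\itm{ii} We use the counit as in \cite[Proposition~2.4]{D1}. By
$S(U\cap V)$-linearity, $\psi_{UV}$ acts pointwise, through the unital
$*$-endomorphisms $\psi_x(a)=\psi_{UV}(1\otimes a)(x)$ of $\A$. Applying
$\e\otimes\id$ to $\phi\psi_x=(\psi_x\otimes\id)\phi$ gives
$\psi_x=\lambda_{g_{VU}(x)}$ with $g_{VU}(x)=\e\circ\psi_x$, which is smooth in
$x$ by Lemma~\ref{lem:A1}. Conversely, every smooth $g_{VU}$ defines such a map
$\psi_{UV}$. By \eqref{lambda}, the condition on triple intersections is
equivalent to $g_{WV}g_{VU}=g_{WU}$.

\itm{iii} Let $s_U$ be the sections given by \itm{i}, and write
$s_U=s_Vg_{VU}$. Equivariance of $\widehat b$ gives
$\pi_U(b)(x)=\lambda_{g_{VU}(x)}(\pi_V(b)(x))$. This relation determines
$\psi_{UV}$, since $b\mapsto\pi_V(b)(x)$ is onto $\A$. Every smooth
$\Gcl$-cocycle comes from a classical principal bundle with local sections,
unique up to isomorphism \cite[Chapter~I, \S5]{KN}. By \itm{i}, \itm{ii} and
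Theorem~\ref{thm:main}, this gives the last assertion.
\end{proof}

Thus the whole chain of correspondences in \cite{D1} is recovered:
$$\left\{\begin{gathered}\text{quantum}\\ G\text{-bundles}\end{gathered}\right\}
\leftrightarrow\{G\text{-cocycles}\}
\leftrightarrow\{\Gcl\text{-cocycles}\}\leftrightarrow
\left\{\begin{gathered}\text{classical}\\ \Gcl\text{-bundles}\end{gathered}
\right\}.$$

\subsection{The quantum $SU(2)$ group}

Let $G=S_\mu U(2)$ with $0<|\mu|<1$, and let $\alpha,\gamma$ be the usual
generators \cite{W1}. The defining relations show that the characters are given
by $\gamma\mapsto0$ and $\alpha\mapsto z$ with $|z|=1$, so that $\Gcl=U(1)$
\cite[Appendix~A]{D1}. Here $\lambda_z(\alpha)=z\alpha$ and
$\lambda_z(\gamma)=\bar z\gamma$. Hence $\A$ is the direct sum of the subspaces
$\A_k$ on which $\lambda_z$ acts as $z^k$. By Theorem~\ref{thm:main}, every
quantum principal $G$-bundle over $M$ has the form
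$$\B\cong\bigoplus_{k\in\mathbb Z}
\bigl\{f\in S(Q):f(qz)=z^kf(q)\bigr\}\otimes\A_k$$
for a principal circle bundle $Q$, unique up to isomorphism.

\appendix
\section{Two Facts on Characters}

Both lemmas are well known; compare \cite[Appendix~A]{D1} for the first and
\cite[Problem~1-C]{MS} for the second. Recall from \cite{W2} that $\A$ is
generated as a $*$-algebra by the entries of a unitary matrix $u\in M_n(\A)$
with $\phi(u_{jk})=\sum_lu_{jl}\otimes u_{lk}$ and $\e(u_{jk})=\delta_{jk}$.

\begin{lem}\label{lem:A1}
The characters of $\A$ form a compact Lie group $\Gcl$. A map $y\mapsto g_y$
from a manifold to $\Gcl$ is smooth iff $y\mapsto g_y(a)$ is smooth for every
$a\in\A$.
\end{lem}

\begin{proof}
The map $g\mapsto(g(u_{jk}))$ embeds the monoid of characters in $U(n)$. Its
image consists of the matrices whose entries satisfy all $*$-polynomial
relations satisfied by the $u_{jk}$, so it is closed. It is a subgroup, because
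the inverse of a unitary matrix is a limit of its positive powers. By Cartan's
theorem a closed subgroup of $U(n)$ is an embedded Lie subgroup, so a map into
it is smooth iff its matrix entries are. Each $g(a)$ is a polynomial in these
entries and their conjugates.
\end{proof}

\begin{lem}\label{lem:A2}
Every character $\xi$ of $S(M)$ is evaluation at a unique point of $M$.
\end{lem}

\begin{proof}
If the functions in $\ker\xi$ had no common zero, then by compactness finitely
many of them, $f_1,\dots,f_m$, would have none. The invertible function
$\sum_j\bar f_jf_j$ would then lie in $\ker\xi$, which is impossible. Let $x$ be
a common zero. Since $f-\xi(f)1\in\ker\xi$, we get $\xi(f)=f(x)$ for all $f$.
The point is unique because $S(M)$ separates points.
\end{proof}

\end{document}
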